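\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\numberwithin{figure}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Infinite friezes from punctured discs via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tschabold's theorem that every triangulation of a once-punctured disc defines a periodic infinite frieze. We unroll the disc and write the signs $+,-,+$ at the corners of each triangle. The entries of the frieze are then Gram determinants of linearly independent integer vectors, and so they are positive integers. The same vectors also yield the description of the entries by labels, the arithmetic progressions with their common differences, and the description by matching numbers.
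\end{abstract}

\maketitle

\section*{Introduction}
{\let\thefootnote\relax\footnotetext{\emph{Key words and phrases:} Infinite frieze, triangulation, Gram determinant, arithmetic progression, matching number.}}

Conway and Coxeter \cite{CC} showed that counting the triangles at each vertex of a triangulated polygon produces a finite frieze of positive integers. Tschabold \cite{T} introduced friezes with infinitely many rows. Her main result, \cite[Theorem~3.6]{T}, says that the same count for a triangulated once-punctured disc produces a periodic infinite frieze.

The proof in \cite{T} develops a gluing operation on infinite friezes, extends it to the periodic setting, and then removes triangles from the disc by induction. Other routes are now available. One can cut a finite polygon out of the universal cover and quote the Conway--Coxeter theorem, whose usual proof is the same kind of induction; see \cite{BPT,Sm} for the general theory of triangulated strips. One can specialize the friezes of Laurent polynomials that Gunawan, Musiker and Vogel \cite{GMV} obtain from cluster algebras. Or one can follow Morier-Genoud, Ovsienko and Tabachnikov \cite{MOT} and Short \cite{Sh}, embed the unrolled triangulation in the Farey tessellation, and read off positivity from the cyclic order of its vertices.

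In this article we replace these constructions by one cancellation. In the unrolled disc, give the three corners of every triangle the signs $+,-,+$ from left to right. The signs at a vertex form an integer vector. The two triangles along an arc contribute opposite amounts to the inner product of the vectors at its ends, so the Gram matrix of these vectors is tridiagonal. Its minors are the entries of the frieze. The vectors are written down directly, with no induction over the triangulation and no propagation of labels or coordinates. No earlier result about friezes, finite or infinite, is used.

Several ingredients are classical. The expression of frieze entries as tridiagonal determinants is in \cite{CC}. Propp \cite{Pr} points out that such determinants always obey the unimodular rule, so that only their positivity is in question. The unrolled disc is the strip of \cite[Section~4]{T} with its upper vertices identified. Incidences between vertices and triangles are the basis of \cite{BCI,Pr}, and the use of signed matrices to count matchings goes back to Kasteleyn \cite{K}. Our Gram matrix is a combinatorial relative of Du Val's factorization \cite{DV} of the intersection matrix of a sequence of blow-ups through the proximity matrix; see \cite{PP,FS} for the links between blow-ups, triangles and friezes. What we contribute is the direct verification of such a factorization on a triangulation and its use to prove the results of \cite{T}. We have not seen this argument elsewhere.

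Section~\ref{secfriezes} contains a criterion for a sequence to define an infinite frieze (Lemma~\ref{lemgram}). In Section~\ref{secdiscs} we verify it for punctured discs, which completes the proof of the main theorem (Theorem~\ref{thmmain}). The last two sections are not needed for that proof. They recover the further results of \cite{T} on these friezes: the labeling algorithm and the arithmetic property in Section~\ref{secarithmetic} (Theorem~\ref{thmlabels}, Proposition~\ref{proparithmetic}), and the matching numbers in Section~\ref{secmatchings} (Theorem~\ref{thmmatchings}).

\section{Periodic infinite friezes}\label{secfriezes}

We keep the notation of \cite{T}.

\begin{defin}
An array of integers $(m_{ij})_{j-i\ge-2}$ is an \emph{infinite frieze} if $m_{i,i-2}=0$, $m_{i,i-1}=1$, $m_{ij}>0$ for $j\ge i$, and the \emph{unimodular rule}
\[
m_{ij}m_{i+1,j+1}-m_{i+1,j}m_{i,j+1}=1
\]
holds for $j\ge i-1$. Its \emph{quiddity row} is $(m_{ii})_{i\in\Z}$. It has \emph{period} $n$ if $m_{i+n,j+n}=m_{ij}$ throughout, and then $(m_{11},\dots,m_{nn})$ is its \emph{quiddity sequence}.
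\end{defin}

\begin{lem}\label{lemgram}
Let $(a_i)_{i\in\Z}$ be integers, and let $(u_i)_{i\in\Z}$ be vectors in a real inner product space such that
\begin{equation}\label{eqgram}
\ip{u_i}{u_j}=\begin{cases}
a_i&\text{if }j=i,\\
-1&\text{if }j=i\pm1,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Put $m_{i,i-2}=0$, $m_{i,i-1}=1$ and $m_{ij}=\det\bigl(\ip{u_k}{u_l}\bigr)_{i\le k,l\le j}$ for $j\ge i$. Then $(m_{ij})$ is an infinite frieze with quiddity row $(a_i)$. It has period $n$ if $(a_i)$ does.
\end{lem}

\begin{proof}
The vector $u_{k+1}$ is orthogonal to every $u_l$ with $l<k$, but not to $u_k$. Hence no $u_k$ lies in the span of its predecessors, and the vectors are linearly independent. Their Gram determinants $m_{ij}$ are therefore positive.

Expansion along the last row gives
\begin{equation}\label{eqrec}
m_{ij}=a_jm_{i,j-1}-m_{i,j-2}\qquad(j\ge i).
\end{equation}
So the $m_{ij}$ are integers and inherit any period of $(a_i)$. Let $D_{ij}$ be the left side of the unimodular rule. Applying \eqref{eqrec} to $m_{i+1,j+1}$ and $m_{i,j+1}$ gives $D_{ij}=D_{i,j-1}$ for $j\ge i$, and $D_{i,i-1}=1$.
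\end{proof}

\section{Friezes from once-punctured discs}\label{secdiscs}

Let $S_n^1$ be a disc with $n\ge1$ marked points $1,\dots,n$ in order on its boundary and one puncture inside. Arcs are taken up to isotopy and are of two kinds. A \emph{bridging} arc joins a marked point to the puncture. A \emph{peripheral} arc runs parallel to a path of at least $2$ and at most $n$ boundary segments. A \emph{triangulation} $\Pi$ is a maximal set of non-crossing arcs. It cuts the disc into triangles, one of which may be self-folded \cite[Section~2]{FST}; for $n=1$ the whole disc is one self-folded triangle. The \emph{quiddity sequence} of $\Pi$ is $(a_1,\dots,a_n)$, where $a_i$ counts the sectors into which $\Pi$ cuts a small neighborhood of $i$. We extend it by $a_{i+n}=a_i$.

We unroll the disc around the puncture, that is, we remove the puncture and pass to the universal cover. This is the closed upper half-plane, in which the integer $i$ lies over the marked point $i$ modulo $n$. The puncture is represented by one further vertex $\infty$, which we declare larger than every integer. Bridging arcs lift to vertical half-lines $i\infty$, peripheral arcs to semicircles $ij$ with $j\ge i+2$, and boundary segments to the intervals $[i,i+1]$; see Figure~\ref{figcover}. We call all these lifts \emph{edges}.

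Let $\T$ be the set of lifted triangles. Since every edge has distinct ends, every triangle in $\T$ has three distinct vertices $p<q<s$, and we write it as $(p,q,s)$. The covering map preserves the sectors at a marked point, so the integer $i$ is a vertex of exactly $a_i$ triangles in $\T$.

\begin{figure}[t]
\begin{tikzpicture}[scale=0.9]
\draw[semithick] (-0.6,0)--(10.6,0);
\foreach \x in {0,...,10} {
  \fill (\x,0) circle (1.5pt);
  \node[below] at (\x,0) {$\x$};
}
\foreach \x in {0,5,10} {
  \draw (\x,0)--(\x,2.9) node[above] {$\infty$};
}
\foreach \x in {0,5} {
  \begin{scope}[shift={(\x,0)}]
  \draw (0,0) arc (180:0:2.5);
  \draw (0,0) arc (180:0:1);
  \draw (2,0) arc (180:0:1.5);
  \draw (2,0) arc (180:0:1);
  \end{scope}
}
\node at (-0.7,1.4) {$\cdots$};
\node at (10.7,1.4) {$\cdots$};
\end{tikzpicture}
\caption{The triangulation of $S_5^1$ with quiddity sequence $(1,4,1,2,6)$, unrolled.}\label{figcover}
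\end{figure}

\begin{defin}
For a vertex $j\in\Z\cup\{\infty\}$ and a triangle $\tau=(p,q,s)$ in $\T$, let
\[
u_j(\tau)=\begin{cases}
1&\text{if }j=p\text{ or }j=s,\\
-1&\text{if }j=q,\\
0&\text{otherwise}.
\end{cases}
\]
We write $\ip{u_i}{u_j}=\sum_{\tau\in\T}u_i(\tau)u_j(\tau)$. This is a finite sum whenever $i\in\Z$.
\end{defin}

\begin{lem}\label{lemsigns}
The relations \eqref{eqgram} hold for all $i\in\Z$ and $j\in\Z\cup\{\infty\}$.
\end{lem}

\begin{proof}
Each of the $a_i$ triangles at $i$ contributes $1$ to $\ip{u_i}{u_i}$. For $j\ne i$, only triangles with side $ij$ contribute to $\ip{u_i}{u_j}$. Such a triangle contributes $+1$ if its third vertex lies between $i$ and $j$, and $-1$ otherwise.

If $j=i\pm1$, there is exactly one such triangle, and it contributes $-1$. If $ij$ is a lifted arc, there is one such triangle on each side of it. The arc separates the vertices between $i$ and $j$ from the remaining ones, so the two contributions are $+1$ and $-1$. If $ij$ is not an edge, nothing contributes.
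\end{proof}

\begin{thm}[{\cite[Theorem~3.6]{T}}]\label{thmmain}
For every $n\ge1$ and every triangulation $\Pi$ of $S_n^1$, there is an infinite frieze $\mathcal F_\Pi$ of period $n$ whose quiddity sequence is that of $\Pi$.
\end{thm}

\begin{proof}
By Lemma~\ref{lemsigns}, we may apply Lemma~\ref{lemgram} to the vectors $(u_i)_{i\in\Z}$ in the space of finitely supported real functions on $\T$.
\end{proof}

\begin{ex}\label{exvectors}
In Figure~\ref{figcover}, the non-zero coordinates of $u_1,\dots,u_5$ are as follows.
\[
\begin{array}{c|cccccccc}
&(0,1,2)&(2,3,4)&(2,4,5)&(0,2,5)&(0,5,\infty)&(5,6,7)&(5,7,10)&(5,10,\infty)\\ \hline
u_1&-& & & & & & & \\
u_2&+&+&+&-& & & & \\
u_3& &-& & & & & & \\
u_4& &+&-& & & & & \\
u_5& & &+&+&-&+&+&+
\end{array}
\]
Their squared lengths are $1,4,1,2,6$. The Gram determinants $m_{11},\dots,m_{15}$ are $1,3,2,1,4$.
\end{ex}

\begin{rem}
The same argument shows that triangulated polygons give finite friezes. For a triangulated polygon with vertices $1<\dots<N$, the signs define $u_1,\dots,u_N\in\Z^{N-2}$, with $\ip{u_1}{u_N}=+1$. If we put $u_{i+N}=-u_i$, then \eqref{eqgram} holds for $|i-j|\le N-2$. As before, the Gram determinants of up to $N-2$ consecutive vectors are positive. Those of $N-1$ vectors vanish for dimension reasons, and the unimodular rule then forces the preceding row to consist of $1$'s.
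\end{rem}

\section{Labels and arithmetic friezes}\label{secarithmetic}

From now on we fix $\Pi$ and write $\mathcal F_\Pi=(m_{ij})$. The vertex $i^{(k)}$ of the strip in \cite{T} is our $i+kn$, and each of the upper vertices $0^{(k)}$ is our $\infty$. The following labeling is the one used in \cite[Section~5]{T}, where it is adapted from \cite{CC}.

\begin{defin}
Choose a starting vertex $v\in\Z\cup\{\infty\}$. Give $v$ the label $0$ and every vertex joined to $v$ by an edge the label $1$. Whenever exactly two vertices of a triangle are labeled, give the third the sum of their labels. The resulting label of $w$ is denoted by $n_v(w)$.
\end{defin}

Every lifted arc separates the half-plane, so the triangles form a tree under adjacency. The labeling spreads along this tree from the triangles at $v$. Any other triangle is entered through the side that separates it from $v$, and at that moment its opposite vertex is still unlabeled. Thus every $w\ne v$ receives a well-defined positive label.

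\begin{lem}\label{lemlabels}
Put $z_w=n_v(w)$ for $w\ge v$ and $z_w=-n_v(w)$ for $w<v$. Then $z_{j+1}=a_jz_j-z_{j-1}$ for all $j\in\Z$.
\end{lem}

\begin{proof}
We first check that $z_p-z_q+z_s=0$ for every triangle $(p,q,s)$. If $v$ equals $p$, $q$ or $s$, then $(z_p,z_q,z_s)$ equals $(0,1,1)$, $(-1,0,1)$ or $(-1,-1,0)$, respectively. Otherwise the side through which the triangle is entered gives
\begin{align*}
n_v(s)&=n_v(p)+n_v(q)&&\text{if }p<v<q,\\
n_v(p)&=n_v(q)+n_v(s)&&\text{if }q<v<s,\\
n_v(q)&=n_v(p)+n_v(s)&&\text{if }v<p\text{ or }v>s,
\end{align*}
and each of these is the required relation. Thus $\sum_wu_w(\tau)z_w=0$ for all $\tau\in\T$. Multiplying by $u_j(\tau)$, summing over $\tau$ and using Lemma~\ref{lemsigns}, we get
\[
0=\sum_w\ip{u_j}{u_w}z_w=a_jz_j-z_{j-1}-z_{j+1}.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem~5.3]{T}}]\label{thmlabels}
For all $j\ge i-2$ we have $m_{ij}=n_{i-1}(j+1)$.
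\end{thm}

\begin{proof}
As sequences in $j$, both sides begin with $0,1$. By Lemma~\ref{lemlabels}, both satisfy the recurrence \eqref{eqrec}.
\end{proof}

In particular, $m_{ij}=1$ exactly when $i-1$ and $j+1$ are joined by an edge.

\begin{defin}
An infinite frieze is \emph{$n$-arithmetic} if $m_{ij},m_{i,j+n},m_{i,j+2n},\dots$ is an arithmetic progression whenever $j\ge i-2$.
\end{defin}

Put $y_k=n_\infty(k)$ for $k\in\Z$. These labels are positive. They are $n$-periodic because translation by $n$ preserves $\T$ and fixes $\infty$.

\begin{prop}[{cf.\ \cite[Propositions~3.11 and~5.4]{T}}]\label{proparithmetic}
Let $r$ be the number of bridging arcs in $\Pi$. For all $j\ge i-2$,
\[
m_{ij}=y_{i-1}y_{j+1}\sum_{k=i-1}^{j}\frac1{y_ky_{k+1}}
\qquad\text{and}\qquad
m_{i,j+n}-m_{ij}=r\,y_{i-1}y_{j+1}.
\]
In particular, $\mathcal F_\Pi$ is $n$-arithmetic.
\end{prop}

\begin{proof}
Lemma~\ref{lemlabels} with $v=\infty$ gives $y_{k+1}=a_ky_k-y_{k-1}$. Together with \eqref{eqrec}, this shows that $m_{ik}y_k-m_{i,k-1}y_{k+1}$ does not depend on $k\ge i-1$. Its value at $k=i-1$ is $y_{i-1}$. Hence
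\[
\frac{m_{ik}}{y_{k+1}}-\frac{m_{i,k-1}}{y_k}=\frac{y_{i-1}}{y_ky_{k+1}},
\]
and summing over $k$ proves the first formula.

The second formula follows by periodicity once we know that $1/(y_ky_{k+1})$ sums to $r$ over a period. Give every edge $pq$ with finite ends the weight $1/(y_py_q)$. In a triangle $(p,q,s)$ with $s\ne\infty$ we have $y_q=y_p+y_s$, so the weight of $ps$ is the sum of the weights of $pq$ and $qs$. By induction on its length, the weight of an edge is therefore the total weight of the boundary segments that it spans. Two consecutive neighbors of $\infty$ form a triangle with $\infty$, so they are joined by an edge of weight $1$. One period is spanned by $r$ such edges.
\end{proof}

\begin{rem}
The first half of this proof is the usual reduction of order for a linear recurrence. The weights in the second half are Penner's horocyclic lengths at the puncture \cite{Pe}.
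\end{rem}

\begin{ex}
In Figure~\ref{figcover} we have $r=1$ and $(y_1,\dots,y_5)=(3,2,5,3,1)$. The entries $m_{2,2},m_{2,7},m_{2,12}$ are $4,19,34$, with common difference $y_1y_3=15$.
\end{ex}

\section{Matching numbers}\label{secmatchings}

Finally we derive Tschabold's analogue of the theorem of Broline, Crowe and Isaacs \cite{BCI}. Fix $i\le j$ and put $I=\{i,i+1,\dots,j\}$.

\begin{defin}
A \emph{matching} is an injective map $\mu\colon I\to\T$ such that each $k\in I$ is a vertex of $\mu(k)$. The set of matchings is denoted by $\mathcal M_{ij}$.
\end{defin}

\begin{lem}\label{lemimage}
A matching is determined by its image.
\end{lem}

\begin{proof}
Let $pq$ be an edge with $p<q$ in $I$. Below it lie the $q-p-1$ triangles of a triangulated polygon with vertices $p,\dots,q$ (none if $q=p+1$). The $q-p-1$ vertices strictly between $p$ and $q$ belong to no other triangles, so a matching uses up all these triangles on them. Hence, for every matching $\mu$,
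\begin{equation}\label{eqbelow}
\mu(k)\text{ lies below }pq\quad\Longleftrightarrow\quad p<k<q.
\end{equation}

Suppose that two matchings $\mu\ne\nu$ have the same image, and let $p$ be the first vertex at which they differ. Then $\nu(p)=\mu(q)$ and $\mu(p)=\nu(k)$ for some $q,k>p$ in $I$. By symmetry we may assume $k\le q$. Now $pq$ is a side of $\nu(p)$. By \eqref{eqbelow}, neither $\mu(p)$ nor $\nu(p)$ lies below it. Since $\mu(p)=\nu(k)$, applying \eqref{eqbelow} to $\nu$ forces $k=q$. So $\mu(p)$ and $\nu(p)$ both have $pq$ as a side and lie above it. They are then equal, a contradiction.
\end{proof}

\begin{thm}[{\cite[Theorem~4.21]{T}}]\label{thmmatchings}
For all $i\le j$ we have $m_{ij}=|\mathcal M_{ij}|$.
\end{thm}

\begin{proof}
Let $B$ be the matrix $(u_k(\tau))$, where $k\in I$ and $\tau$ runs over the finitely many triangles with a vertex in $I$. For a set $S$ of $|I|$ such triangles, let $B_S$ be the square submatrix with columns $S$. The Cauchy--Binet formula gives
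\[
m_{ij}=\det(BB^{\mathsf T})=\sum_S(\det B_S)^2.
\]
The non-zero terms in the Leibniz expansion of $\det B_S$ equal $\pm1$ and correspond to the matchings with image $S$. By Lemma~\ref{lemimage} there is at most one such term. So $(\det B_S)^2$ is the number of matchings with image $S$.
\end{proof}

\end{document}
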